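\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\tbx}{\tilde{\mathbf{x}}}
\newcommand{\tbX}{\tilde{\mathbf{X}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\betam}{\boldsymbol{\beta}}
\newcommand{\phim}{\boldsymbol{\phi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
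\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\osc}{\operatorname{osc}}

\title{Identifiability and optimal rates in flexible varying coefficient models with irregular designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks when the coefficient functions of a flexible generalized varying coefficient model can be estimated as well as its mean function. Lee, Mammen and Park proved that they can if the distribution of the covariates is comparable to the product of its marginals. We replace this assumption by a minorization condition that needs neither an upper nor a lower bound on the joint density and allows disconnected supports. Under this condition, rates carry over from the mean function to a coefficient function, in any $L_q$-norm, if and only if that function is identifiable. We then drop identifiability and show that, for every such design, the minimax rate for a coefficient function of smoothness $s\ge1$ takes one of two values. It is $n^{-s/(2s+1)}$ if the function is identifiable within the class of continuous coefficients, and $n^{-(s-1)/(2s+1)}$ otherwise. The second case can occur exactly when the model has two covariates each of which enters a coefficient of the other. One estimator, which does not know the design, attains both rates without logarithmic factors.
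\end{abstract}

\section{Introduction}

In the varying coefficient model of Hastie and Tibshirani (1993), the mean of a response $Y$ is linear in some covariates, with coefficients that are unknown functions of others. Lee, Mammen and Park (2012), cited below as LMP, introduced a flexible version in which a covariate may play both roles. Let $\bX=(X_1,\ldots,X_D)^\top$ have distribution $P$, which we call the design, and put $X_0\equiv1$. For a link function $g$, the mean function $m(\bx)=E(Y|\bX=\bx)$ is assumed to satisfy
\begin{equation}\label{model}
g(m(\bx))=F_{\bff}(\bx)\equiv\sum_{j=0}^D x_j\sum_{k\in I_j}f_{jk}(x_k)
\end{equation}
for a tuple $\bff=(f_{jk})$ of univariate functions. Here $I_j\subset\cC\setminus\{j\}$ are known, possibly empty, sets, and $\cC\subset\{1,\ldots,D\}$ has at least two elements. We call $X_k$, $k\in\cC$, the smoothing variables. They take values in $[0,1]$ and have marginal distributions $P_k$ with Lebesgue densities $p_k$. The other covariates may be of any type. We take $I_0=\cC$, so that each smoothing variable has a main effect. Our upper bounds then hold for all submodels as well.

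We call $\{j,k\}\subset\cC$ a \emph{reciprocal pair} if $k\in I_j$ and $j\in I_k$, that is, if both $x_jf_{jk}(x_k)$ and $x_kf_{kj}(x_j)$ occur in (\ref{model}). A multiple of $x_jx_k$ can be moved between these two terms. Likewise, a multiple of $x_k$ can be moved between $f_{0k}(x_k)$ and $x_kf_{kl}(x_l)$. Thus, let $\cP_{jk}$ be the space of affine functions if $\{j,k\}$ is a reciprocal pair, or if $j=0$ and $I_k\ne\varnothing$. Let it be the space of constants otherwise. The target of estimation is
\begin{equation}\label{norming}
f_{jk}^\circ=f_{jk}-\Pi_{jk}f_{jk},
\end{equation}
where $\Pi_{jk}$ is the $L_2(w_k)$-projection onto $\cP_{jk}$, and the given weight function $w_k$ lies between two positive multiples of $p_k$.

Theorem 1 of LMP states that an $L_2(P)$-rate of convergence for $F_{\bff}$ is inherited by the normalized coefficient functions. Its assumption (A0) requires that $P$ be bounded above and below by positive multiples of the product of its marginals. So the support must be a product set, and no combination of covariate values may be too rare or too frequent.

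To see what may happen otherwise, let $D=2$, let $\{1,2\}$ be a reciprocal pair, and let $P$ be uniform on $[0,\frac12]^2\cup[\frac12,1]^2$. On this set
\begin{equation}\label{kink}
(x_2-\tfrac12)(x_1-\tfrac12)_+-(x_1-\tfrac12)(x_2-\tfrac12)_+=0 .
\end{equation}
Hence a kink can be added to all coefficient functions without changing the distribution of the data. For smooth coefficients the kink is ruled out, but only by matching derivatives at the point $1/2$. This suggests the rate for estimating a derivative [Stone (1980)], although the target is the function itself.

We show that this example gives the only rate that can occur besides the usual one. We work under a condition (B) that is much weaker than (A0). When all covariates are smoothing variables, it holds for every bounded density whose one-dimensional marginals are bounded away from zero, whatever the support. In Section~\ref{sec2} we prove that, under (B), identifiability is necessary and sufficient for the conclusion of LMP's theorem. In Section~\ref{sec3} we drop identifiability and find the best power of the rate that smooth estimators inherit. In Section~\ref{sec4} we determine the minimax rate for each design and each coefficient function. In particular, in a model without reciprocal pairs the one-dimensional rate is attainable uniformly over the designs, with no lower bound on the joint density.

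Earlier results on the equivalence of norms mostly assume a density that is bounded away from zero and infinity on a cube; see Stone (1985, 1994), Xue and Yang (2006) and, recently, Ferrere, Bousquet, Gamboa and Loubes (2026) and Ferrere, Gamboa and Loubes (2026). For additive models, Wahl (2014) and van de Geer and Muro (2014) work with a positive angle between the component spaces. Guo and Zhang (2019) and Dong and Ma (2022) prove bounds of this type for pairwise Gaussian designs, and the latter paper points out the obstruction caused by block diagonal supports. Lee, Mammen, Nielsen and Park (2015) study nonrectangular supports in a multiplicative density model. The compactness argument behind our Theorem~\ref{th1} is classical for sums of $L_2$-spaces; see Appendix A.4 of Bickel, Klaassen, Ritov and Wellner (1993) and Mammen, Linton and Nielsen (1999). We apply it to a minorant of $P$. Our main results, Theorems~\ref{th2} and~\ref{th3}, cover designs for which the norms are not equivalent. They rest on an inequality for the sublevel sets of $F_{\bff}$. Christ (2022) proved related inequalities for functional equations that have no nonzero local solutions. Here local solutions exist, and the rate is decided by the ways in which they can be joined.

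\section{Equivalence under identifiability}\label{sec2}

As in LMP, put $\tbx_k=(x_j:k\in I_j)$ and $\bff_k=(f_{jk}:k\in I_j)$, both indexed by $j$, so that $F_{\bff}(\bx)=\sum_{k\in\cC}\tbx_k^\top\bff_k(x_k)$. The vector $\tbx_k$ contains $x_0=1$ and does not contain $x_k$. When $k$ is fixed we write $\bx=(t,\by)$, where $t=x_k$ and $\by$ collects the other coordinates. We make the following assumption.
\begin{itemize}
\item[(B)] There are a probability measure $\nu$ with bounded support for the coordinates outside $\cC$, a function $\rho:\R^D\to[0,1]$ and a constant $\lambda>0$ such that, with $Q=\nu\otimes\prod_{k\in\cC}P_k$, we have $P(d\bx)\ge\rho(\bx)Q(d\bx)$ and
\[
\bW_k(t)\equiv\int\tbx_k\tbx_k^\top\rho(t,\by)\,Q_{-k}(d\by)\succeq\lambda\bI
\qquad\text{for $P_k$-almost all $t$ and all }k\in\cC .
\]
Here $Q_{-k}$ is the distribution of $\by$ under $Q$.
\end{itemize}

This is a matrix version of Doeblin's condition for Markov chains. The function $\rho$ may vanish on most of the space, and $P$ may have an unbounded density or a singular part. Suppose, for example, that all covariates are smoothing variables and that the $p_k$ are bounded away from zero and infinity. Then (B) says that, for some $c>0$, the set where the absolutely continuous part of $P$ has density above $c$ meets almost every slice $\{x_k=t\}$ of the cube in volume at least $c$. The matrix inequality follows from this because thin neighborhoods of hyperplanes have small volume.

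For $1\le q\le\infty$, we write $\|\cdot\|_q$ for the $L_q(P)$-norm of a function of $\bx$ or of $x_k$. For a tuple we put $\|\bff\|_q=\sum_{j,k}\|f_{jk}\|_q$, and $\LL_q$ is the space of tuples for which this is finite. All tuples are assumed to lie in $\LL_1$. Let
\[
\cK=\{\bv\in\LL_1: F_{\bv}=0\ P\text{-almost surely}\}.
\]
We call $f_{jk}$ \emph{identifiable} if $v_{jk}^\circ=0$ for all $\bv\in\cK$. We say that \emph{$L_q$-rates carry over to $f_{jk}$} if, for every sequence of estimators $\hat\bff$ and every null sequence $\kappa_n$,
\[
\|F_{\hat\bff}-F_{\bff}\|_q=O_p(\kappa_n)\qquad\text{implies}\qquad\|\hat f_{jk}^\circ-f_{jk}^\circ\|_q=O_p(\kappa_n).
\]

\begin{theorem}\label{th1}
Under \textup{(B)}, the space $\cK$ has finite dimension, its elements are bounded, and there is a constant $C$ such that
\begin{equation}\label{fred}
\inf_{\bv\in\cK}\|\bff-\bv\|_q\le C\|F_{\bff}\|_q\qquad\text{for all $\bff$ and all }1\le q\le\infty .
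\end{equation}
For each $q$, $L_q$-rates carry over to $f_{jk}$ if and only if $f_{jk}$ is identifiable. If, in addition, $Q$ is absolutely continuous with respect to $P$, then all $f_{jk}$ are identifiable.
\end{theorem}

Theorem 1 of LMP is a special case. Treat a constant regressor in their model as $X_0$, and take $I_j=\cC\setminus\{j\}$ for each of their other regressors, which absorbs their parametric terms. Under (A0), condition (B) holds with a positive constant $\rho$, and with $\nu$ the product of the marginals conditioned on a large cube. The normalization (\ref{norming}) is then theirs, with one necessary addition: the linear part of $f_{0k}$ is removed when $X_k$ is itself a regressor.

If one keeps the upper density bound in (A0), one gets a complete characterization.

\begin{corollary}\label{cor1}
Suppose that $P$ has a bounded density with respect to a measure $Q$ of the form in \textup{(B)}. Then $L_2$-rates carry over to all $f_{jk}$ if and only if all $f_{jk}$ are identifiable and, for each $k\in\cC$, the smallest eigenvalue of $E[\tbX_k\tbX_k^\top|X_k]$ is almost surely bounded below by a positive constant.
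\end{corollary}

\section{Smooth coefficient functions}\label{sec3}

The constant in (\ref{fred}) depends on $P$, and it may blow up near a design where identifiability fails. We now show that smoothness removes both difficulties.

For $M\ge1$, let $\cD_M$ be the class of designs that satisfy (B) with $\lambda=1/M$, for which $1/M\le p_k\le M$ on $[0,1]$, and for which all coordinates are bounded by $M$ in absolute value under $P$ and $\nu$. From now on, the $w_k$ are fixed functions, bounded away from zero and infinity. For $s>0$ and $b=\lceil s\rceil-1$, define the H\"older norm
\[
\|\phi\|_{(s)}=\sum_{i=0}^b\|\phi^{(i)}\|_\infty+\sup_{t\ne t'}\frac{|\phi^{(b)}(t)-\phi^{(b)}(t')|}{|t-t'|^{s-b}},
\]
and let $\|\bff\|_{(s)}=\max_{j,k}\|f_{jk}\|_{(s)}$.

Let $\cK_c$ consist of the tuples in $\cK$ all of whose entries are continuous. Put
\[
\sigma_{jk}(P)=\begin{cases}0&\text{if $v_{jk}^\circ=0$ for all $\bv\in\cK_c$},\\ 1&\text{otherwise.}\end{cases}
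\]
Thus $\sigma_{jk}(P)=0$ means that $f_{jk}$ is identifiable within the class of continuous tuples. A second index depends only on the model:
\[
\sigma_{jk}=\begin{cases}1&\text{if $\{j,k\}$ is a reciprocal pair, or if $j\notin\cC$ and $k$ lies in some reciprocal pair},\\ 0&\text{otherwise.}\end{cases}
\]
Here and below, $j\notin\cC$ includes $j=0$.

\begin{theorem}\label{th2}
Let $s>0$, $1\le q\le\infty$ and $P\in\cD_M$. With the convention $0^0=1$, consider the inequality
\begin{equation}\label{transfer}
\|f_{jk}^\circ\|_\infty\le C\,\|F_{\bff}\|_q^{(s-\sigma)_+/(s+1/q)}\qquad\text{for all $\bff$ with }\|\bff\|_{(s)}\le1 .
\end{equation}
\begin{itemize}
\item[\textup{(a)}] It holds with $\sigma=\sigma_{jk}$ and one constant $C$ for all $P\in\cD_M$.
\item[\textup{(b)}] It holds with $\sigma=\sigma_{jk}(P)$ and a constant that depends on $P$. If $\sigma_{jk}(P)=1$, the exponent cannot be increased.
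\item[\textup{(c)}] We have $\sigma_{jk}(P)\le\sigma_{jk}$. If $M$ is large enough, there is a design $P\in\cD_M$ for which $\sigma_{jk}(P)=\sigma_{jk}$ and the exponent in \textup{(a)} cannot be increased.
\end{itemize}
\end{theorem}

For example, suppose that $\|\hat\bff-\bff\|_{(s)}=O_p(1)$ and $\|F_{\hat\bff}-F_{\bff}\|_2=O_p(\kappa_n)$. Then $\hat f^\circ_{jk}-f^\circ_{jk}$ is uniformly of order $\kappa_n^{2(s-\sigma)_+/(2s+1)}$, with no assumption of identifiability. Estimators that are bounded in the Sobolev norm of order $l$ are covered by taking $s=l-1/2$. For $q=\infty$ and $\sigma=0$ the exponent is one, so that uniform rates carry over without loss.

The index $\sigma_{jk}(P)$ is not determined by whether the design splits into blocks. In the model of (\ref{kink}), the design on two squares has $\sigma_{jk}(P)=1$ for all four functions. Now let $J=[\frac13,\frac23]$ and let $P$ be uniform on $J^2\cup([0,1]\setminus J)^2$. This design also has two blocks, and no $f_{jk}$ is identifiable. By Theorem~\ref{th1}, applied to each block, an entry $v_{jk}$ of $\bv\in\cK$ equals one element of $\cP_{jk}$ on $J$ and one outside $J$. If it is continuous, these agree at two points and so coincide. Thus $\sigma_{jk}(P)=0$.

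\section{Estimation at the optimal rate}\label{sec4}

Inserting $\kappa_n=n^{-s/(2s+1)}$ in the last section does not give the best rates. To get them, we combine a Newton step for the link function with minimax linear weights in the sense of Donoho (1994). Let $(\bX^i,Y^i)$, $1\le i\le2n$, be i.i.d.\ observations from (\ref{model}) with $\|\bff\|_{(s)}\le L$. We assume the following.
\begin{itemize}
\item[(C)] The function $\psi=g^{-1}$ is twice continuously differentiable on $\R$, and $\psi'>0$. The error $\varepsilon=Y-m(\bX)$ satisfies $E[\exp(|\varepsilon|/c_\varepsilon)|\bX]\le2$ for a constant $c_\varepsilon$. Either $s\ge1$, or $s>0$ and $g$ is the identity.
\end{itemize}
The logit, probit and logarithmic links satisfy the condition on $\psi$.

Put $h=n^{-1/(2s+1)}$. The ball $\{\|\bu\|_{(s)}\le L\}$ contains an $h^s$-net for the supremum norm with at most $\exp(C/h)$ elements [Kolmogorov and Tikhomirov (1959)]. Let $\tilde\bff$ minimize $\sum_{i>n}\{Y^i-\psi(F_{\bu}(\bX^i))\}^2$ over $\bu$ in this net, and write $\tilde F=F_{\tilde\bff}$. For $i\le n$, define
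\[
\tilde Y^i=\tilde F(\bX^i)+\frac{Y^i-\psi(\tilde F(\bX^i))}{\psi'(\tilde F(\bX^i))}.
\]
For the identity link, $\tilde Y^i=Y^i$ and $\tilde\bff$ is not needed. For $t\in[0,1]$, let $\ba(t)\in\R^n$ minimize
\begin{equation}\label{weights}
\Delta_t(\ba)=|\ba|_2^2+h^{-2s}|\ba|_\infty^2+\sup_{\|\bu\|_{(s)}\le1}\Bigl\{u_{jk}^\circ(t)-\sum_{i=1}^na_iF_{\bu}(\bX^i)\Bigr\}^2,
\end{equation}
where $|\cdot|_q$ is the $\ell_q$-norm. The criterion is strongly convex in $\ba$ and jointly continuous, so its minimizer is unique and is continuous in $t$ and the covariates. Our estimator is
\[
\hat f_{jk}(t)=\sum_{i=1}^na_i(t)\tilde Y^i .
\]
It does not use $P$, $M$ or $\sigma_{jk}(P)$. Define $r_n(\sigma)=n^{-(s-\sigma)_+/(2s+1)}$.

\begin{theorem}\label{th3}
Assume \textup{(C)}.
\begin{itemize}
\item[\textup{(a)}] For every $P\in\cD_M$, $\|\hat f_{jk}-f_{jk}^\circ\|_2=O_p(r_n(\sigma_{jk}(P)))$ uniformly over $\|\bff\|_{(s)}\le L$.
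\item[\textup{(b)}] For every $P\in\cD_M$, if $\varepsilon$ is standard normal and independent of $\bX$, there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\check f}\ \sup_{\|\bff\|_{(s)}\le L}\Pr\bigl\{\|\check f-f_{jk}^\circ\|_2\ge c\,r_n(\sigma_{jk}(P))\bigr\}>0 .
\]
The infimum is over all estimators, including those that use $P$.
\item[\textup{(c)}] We have $\|\hat f_{jk}-f_{jk}^\circ\|_2=O_p(r_n(\sigma_{jk}))$ uniformly over $\|\bff\|_{(s)}\le L$ and $P\in\cD_M$. For large $M$, this is the minimax rate over $\cD_M$.
\end{itemize}
\end{theorem}

Thus a coefficient function can be estimated at the one-dimensional rate if and only if it is identifiable within the class of continuous tuples. Otherwise exactly one derivative is lost, and for $s\le1$ no estimator is consistent.

\begin{remark}\label{rem1}
One may ask whether identifiability and the eigenvalue condition of Corollary~\ref{cor1} suffice without (B). They do not. Take the additive model with $D=2$, the identity link and normal errors. For every positive null sequence $\kappa_n$ there is a design with an almost everywhere positive density, and with marginal densities bounded away from zero and infinity, for which no estimator of $f_{01}^\circ$ has error $O_p(\kappa_n)$ uniformly over $\|\bff\|_{(s)}\le L$. The proof is in the Appendix. We do not claim that (B) is necessary outside the setting of Corollary~\ref{cor1}. Theorem~\ref{th3} also leaves open nonlinear links with $s<1$, and adaptation to unknown $s$.
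\end{remark}

\appendix
\section*{Appendix: Technical details}
\setcounter{section}{1}
\setcounter{equation}{0}

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the index sets, the weights, $M$, $s$, $L$, $g$ and $c_\varepsilon$. They depend on $P$ only where we say so. For fixed $k\in\cC$ we put $\mu_t(d\by)=\rho(t,\by)Q_{-k}(d\by)$, and we use the decomposition
\begin{equation}\label{slice}
F_{\bff}(t,\by)=\tbx_k^\top\bff_k(t)+A(\by)+tB(\by),\qquad B(\by)=\sum_{l\in I_k}f_{kl}(x_l),
\end{equation}
where $A$ collects the terms that do not involve $x_k$.

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{cor1}}

Constants depend on $P$ in this subsection. Define an operator $G$ on tuples by $(G\bff)_k(t)=\int\tbx_kF_{\bff}(t,\by)\mu_t(d\by)$. Since $\mu_t$ has mass at most one, $Q$ has bounded support and $\rho Q\le P$, Jensen's inequality gives $\|G\bff\|_q\le C\|F_{\bff}\|_q$.

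We have $G=W+T$, where $W$ multiplies $\bff_k(t)$ by $\bW_k(t)$, and
\[
(T\bff)_k(t)=\sum_{l\in\cC,\,l\ne k}\int\tbx_k\tbx_l^\top\bff_l(x_l)\rho(t,\by)\,Q_{-k}(d\by).
\]
By (B), $W$ and $W^{-1}$ are bounded on $\LL_q$, uniformly in $q$. Because $Q$ is a product measure, $T$ is an integral operator with bounded kernels with respect to the $P_l$. So $T$ is bounded from $\LL_1$ to $\LL_\infty$ and compact on $\LL_2$. By the Fredholm alternative, the null space $\cN$ of $G$ in $\LL_2$ has finite dimension, and $\inf_{\bv\in\cN}\|\bu-\bv\|_2\le C\|G\bu\|_2$ for $\bu\in\LL_2$. The elements of $\cN$ satisfy $\bv=-W^{-1}T\bv$ and thus are bounded.

Given $\bff$, put $\bb=W^{-1}G\bff$ and $\bu=\bff-\bb=-W^{-1}T\bff$. Then $\bu$ is bounded and $G\bu=-T\bb$. Choose $\bv\in\cN$ with $\|\bu-\bv\|_2\le C\|\bb\|_1$. The identity $\bu-\bv=-W^{-1}T(\bb+\bu-\bv)$ gives $\|\bu-\bv\|_\infty\le C\|\bb\|_1$. Hence
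\[
\|\bff-\bv\|_q\le C\|\bb\|_q\le C\|F_{\bff}\|_q .
\]
In particular $\cK\subset\cN$. On the finite-dimensional space $\cN$, the seminorm $\int|F_{\bv}|(1+|\bx|_2)^{-1}dP$ has null space $\cK$. Therefore
\[
\inf_{\bv'\in\cK}\|\bv-\bv'\|_\infty\le C\int\frac{|F_{\bv}|}{1+|\bx|_2}\,dP\le C(\|F_{\bff}\|_1+\|\bff-\bv\|_1)\le C\|F_{\bff}\|_1 .
\]
This proves (\ref{fred}). The projection $\Pi_{jk}$ is bounded from $L_1(P_k)$ to $L_\infty(P_k)$. So (\ref{fred}), applied to $\hat\bff-\bff$, shows that rates carry over to an identifiable $f_{jk}$. Conversely, if $\bv\in\cK$ and $v_{jk}^\circ\ne0$, then $\hat\bff=\bff+\bv$ shows that they do not.

Next let $Q\ll P$ and $\bv\in\cK$. Then $F_{\bv}=0$ $Q$-almost everywhere. By (B) and Fubini's theorem, there are points $\by^i$ whose vectors $\tbx_k$ form a basis and for which $F_{\bv}(t,\by^i)=0$ for $P_k$-almost all $t$. By (\ref{slice}), all entries of $\bv$ are affine, say $v_{jk}(t)=a_{jk}+b_{jk}t$. For $\nu$-almost all values of the other covariates, $F_{\bv}$ is then a polynomial in the smoothing variables that vanishes on a set of positive Lebesgue measure. So its coefficients vanish. The coefficient of $x_jx_k$ gives $b_{jk}=0$ if $j\in\cC$ and $\{j,k\}$ is not reciprocal. The coefficient of $x_k$ is
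\[
\sum_{j\notin\cC:\,k\in I_j}b_{jk}x_j+\sum_{l\in I_k}a_{kl}.
\]
By (B), the $x_j$ in the first sum, which include $x_0=1$, are linearly independent under $\nu$. Thus $b_{jk}=0$ for $j\notin\cC\cup\{0\}$, and $b_{0k}=0$ if $I_k=\varnothing$. In all cases $v_{jk}\in\cP_{jk}$. This proves the theorem.

For the corollary, take $\rho$ to be a small multiple of $dP/dQ$. Then $\bW_k(t)$ is the same multiple of $E[\tbX_k\tbX_k^\top|X_k=t]$, so the two conditions are sufficient. The argument above for the necessity of identifiability does not use (B). If the eigenvalue condition fails for some $k$, there are unit vectors $\be_n$ and sets $S_n$ with $0<P_k(S_n)\le1/n$ such that $E[(\be_n^\top\tbX_k)^2|X_k]\le1/n$ on $\{X_k\in S_n\}$. Let $\bu^n$ have the single nonzero block $\bu^n_k=\be_n1_{S_n}/P_k(S_n)^{1/2}$. Then $\|F_{\bu^n}\|_2\to0$, $\|\bu^n\|_2\ge1$ and $\|\bu^n\|_1\to0$. By the last relation, the projections $\Pi_{jk}u_{jk}^n$ tend to zero uniformly. So the rate of $\bff+\bu^n$ does not carry over to all components. \qed

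\subsection{Preliminaries for the proofs of Theorems \ref{th2} and \ref{th3}}

Let $P\in\cD_M$. Put $\lambda=1/M$, $R^2=(D+1)M^2$, $\eta=\lambda/(16R^2)$ and $c_0=\eta/(2M)$. We consider only points $\bx\in[-M,M]^D$, so that $|\tbx_k|_2\le R$. Given $k$ and a function $H$, we call $t$ \emph{$\tau$-good for $H$} if $\bW_k(t)\succeq\lambda\bI$ and $\mu_t\{\by:|H(t,\by)|>\tau\}\le\eta$. By (B) and Markov's inequality,
\begin{equation}\label{good}
\begin{gathered}
\text{if $P(|H|>\tau)\le c_0h$, then all $t\in[0,1]$ outside a set}\\
\text{of Lebesgue measure at most $h/2$ are $\tau$-good for $H$.}
\end{gathered}
\end{equation}

The first lemma says that, at the good points, a coefficient function is close to one of a bounded number of lines. It needs no smoothness. The idea of recovering a function from a few random reference points is familiar from self-correction; see Blum, Luby and Rubinfeld (1993).

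\begin{lemma}\label{cover}
Let $H(t,\by)=\tbx_k^\top\phim(t)+A(\by)+tB(\by)$ with arbitrary Borel functions $\phim=(\phi_j)$, $A$ and $B$. For each $j$ there are affine functions $\ell_1,\ldots,\ell_N$, with $N\le C$, such that
\[
\min_{i\le N}|\phi_j(t)-\ell_i(t)|\le C\tau\qquad\text{for all $\tau\ge0$ and all $t$ that are $\tau$-good for $H$.}
\]
The $\ell_i$ can be chosen constant if $B=0$, or if $j\in\cC$ and $B$ does not depend on $x_j$.
\end{lemma}

\begin{proof}
We construct a random affine function $\ell$, not depending on $t$ or $\tau$, such that
\begin{equation}\label{randomline}
\Pr\{|\phi_j(t)-\ell(t)|\le C\tau\}\ge c\qquad\text{whenever $t$ is $\tau$-good.}
\end{equation}
The event in (\ref{randomline}) says that the intercept and slope of $\ell$ lie in a closed strip in $\R^2$. Strips form a Vapnik--Chervonenkis class. By the $\epsilon$-net theorem [Vapnik and Chervonenkis (1971), Haussler and Welzl (1987)], there is $N=N(c)$ such that the support of any probability measure on $\R^2$ contains $N$ points that meet every strip of measure at least $c$. Thus (\ref{randomline}) gives the lemma, with constant $\ell_i$ if $\ell$ is constant.

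Let $t$ be $\tau$-good and put $S=\{\by:|H(t,\by)|\le\tau\}$. Then
\[
\Gamma\equiv\int_S\tbx_k\tbx_k^\top dQ_{-k}\succeq(\lambda-\eta R^2)\bI\succeq(\lambda/2)\bI .
\]
Let $d$ be the dimension of $\tbx_k$. Draw $\by^1,\ldots,\by^d$ independently from $Q_{-k}$, and let $\Xi$ be the matrix whose rows are the corresponding vectors $\tbx_k^\top$. Let $\ell(t)$ be the entry with index $j$ of
\[
-\Xi^{-1}\bigl(A(\by^i)+tB(\by^i)\bigr)_{i\le d},
\]
and let $\ell=0$ if $\Xi$ is singular. This function is constant if $B=0$. For invertible $\Xi$, the difference $\phi_j(t)-\ell(t)$ is an entry of $\Xi^{-1}(H(t,\by^i))_{i\le d}$.

Put $Z=(\det\Xi)^2\prod_i1_S(\by^i)$. Expanding the determinants gives $EZ=d!\det\Gamma\ge(\lambda/2)^d$, and $Z\le R^{2d}$ by Hadamard's inequality. Hence $Z\ge(\lambda/2)^d/2$ with probability at least $c$. On this event all $|H(t,\by^i)|\le\tau$, and $\Xi^{-1}$ is bounded by Cramer's rule. This gives (\ref{randomline}).

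Finally, suppose that $j\in\cC$ and that $B$ does not depend on $x_j$. Draw $\by$ from $Q_{-k}$, and obtain $\by'$ by replacing $x_j$ with an independent copy $x_j'$. Take the constant $\ell=-\{A(\by)-A(\by')\}/(x_j-x_j')$. Then
\[
H(t,\by)-H(t,\by')=(x_j-x_j')\{\phi_j(t)-\ell\}.
\]
The points $\by$ and $\by'$ are i.i.d.\ given their common coordinates. So both lie in $S$ with probability at least $Q_{-k}(S)^2\ge\lambda^2/4$. Also, $|x_j-x_j'|\le\lambda^2/(16M)$ has probability at most $\lambda^2/8$. This again gives (\ref{randomline}).
\end{proof}

We write $\osc\phi=\sup\phi-\inf\phi$.

\begin{lemma}\label{glue}
Let $0<h\le1$ and $\tau\ge\|\phi\|_{(s)}h^s$. Let $\ell_1,\ldots,\ell_N$ be affine functions such that $\min_i|\phi-\ell_i|\le\tau$ outside a subset of $[0,1]$ of measure at most $h/2$. If the $\ell_i$ are constant, then $\osc\phi\le C\tau$. If $s>1$, then $\osc\phi'\le C\tau/h$. Here $C$ depends only on $N$ and $s$.
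\end{lemma}

\begin{proof}
Fix $t$ and an interval $J\subset[0,1]$ of length $h$ that contains it. Let $\pi$ be the Taylor polynomial of $\phi$ at $t$ of degree $b=\lceil s\rceil-1$, so that $|\phi-\pi|\le\tau$ on $J$. For some $i$, we have $|\pi-\ell_i|\le2\tau$ on a subset of $J$ of measure at least $h/(2N)$. This subset contains $b+1$ points with mutual distances at least $h/\{4N(b+1)\}$. In both cases of the lemma, $\pi-\ell_i$ has degree at most $b$. Lagrange interpolation at these points gives $|\phi(t)-\ell_i(t)|\le C\tau$ and, if $s>1$, $|\phi'(t)-\ell_i'|\le C\tau/h$.

Thus, in the first case, the range of $\phi$ is covered by $N$ intervals of length $C\tau$. In the second, the range of $\phi'$ is covered by $N$ intervals of length $C\tau/h$. These ranges are intervals by continuity, and the claims follow.
\end{proof}

The next lemma is the sublevel set inequality mentioned in the Introduction.

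\begin{lemma}\label{sublevel}
Let $P\in\cD_M$, $0<h\le1$, $\|\bff\|_{(s)}\le1$ and $P(|F_{\bff}|>h^s)\le c_0h$. Then
\begin{align}
\|f_{jk}^\circ\|_\infty&\le Ch^{(s-\sigma_{jk})_+},\label{sub1}\\
\|f_{jk}^\circ\|_\infty&\le C_Ph^{(s-\sigma_{jk}(P))_+},\label{sub2}
\end{align}
where only $C_P$ depends on $P$. Moreover, the entries of any $\bv\in\cK_c$ are piecewise linear with finitely many knots.
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{sub1}.} It is enough to bound the uniform distance of $f_{jk}$ from $\cP_{jk}$. We apply Lemmas~\ref{cover} and~\ref{glue} to (\ref{slice}), using (\ref{good}). For all $j$ and $k$ this gives
\begin{equation}\label{oscder}
\osc f_{jk}'\le Ch^{s-1}\qquad\text{if }s>1.
\end{equation}
So every $f_{jk}$ is within $Ch^{(s-1)_+}$ of an affine function with bounded coefficients; for $s\le1$ take the zero function. This settles the case of a reciprocal pair. If $j\in\cC$ and $\{j,k\}$ is not reciprocal, then $j\notin I_k$, so $B$ does not depend on $x_j$. The two lemmas then give $\osc f_{jk}\le Ch^s$.

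Now let $j\notin\cC$. Apply the bounds just proved to the functions $f_{kl}$ that make up $B$. If $\{k,l\}$ is reciprocal, then $x_l$ is an entry of $\tbx_k$. Hence
\[
\sup_{\by}|B(\by)-\tbx_k^\top\betam|\le Ch^{(s-\sigma_{jk})_+}
\]
for a bounded vector $\betam$ whose nonzero entries have indices in $\cC\cup\{0\}$, with $\betam=0$ if $I_k=\varnothing$. A point that is $h^s$-good for $F_{\bff}$ is therefore $Ch^{(s-\sigma_{jk})_+}$-good for $\tbx_k^\top\{\bff_k(t)+t\betam\}+A(\by)$. By the case $B=0$ of Lemma~\ref{cover} and by Lemma~\ref{glue}, $f_{jk}(t)+t\beta_j$ has oscillation at most $Ch^{(s-\sigma_{jk})_+}$. The function $t\mapsto t\beta_j$ belongs to $\cP_{jk}$, so (\ref{sub1}) follows.

\emph{Step 2: the structure of $\cK$.} In the rest of the proof, constants depend on $P$. Apply Lemma~\ref{cover} with $\tau=0$ to the finitely many elements of a basis of $\cK$, and take linear combinations. This shows that each entry of any $\bv\in\cK$ agrees, at almost every point, with one of at most $C$ affine functions whose coefficients are bounded by $C\|\bv\|_\infty$. If the entry is continuous, this holds at every point, and it can pass from one line to another only where they cross. So it is piecewise linear, with finitely many knots and Lipschitz constant at most $C\|\bv\|_\infty$.

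Put $\tau=h^s$. We shall prove that
\begin{equation}\label{nearKc}
\inf_{\bv\in\cK_c}\|\bff-\bv\|_\infty\le C\tau .
\end{equation}
This gives (\ref{sub2}) when $\sigma_{jk}(P)=0$. The other case follows from (\ref{sub1}). We may assume that $h$ is smaller than any given constant.

\emph{Step 3: a reduction.} We claim that, after subtracting an element of $\cK_c$ from $\bff$,
\begin{equation}\label{reduced}
\|\bff\|_\infty\le C\tau/h,\qquad|f_{jk}(t)-f_{jk}(t')|\le C\tau\quad\text{for }|t-t'|\le h\text{ and all }j,k.
\end{equation}
For $s\le1$ this holds already. For $s>1$, (\ref{oscder}) gives an affine tuple $\ba$ with $\|\bff-\ba\|_{(1)}\le C\tau/h$. Then $P(|F_{\ba}|>C\tau/h)\le c_0h$. Write $\ba=\ba'+\ba''$, where $\ba'$ is an affine tuple in $\cK$, and $\ba''$ lies in a fixed complement of these tuples within the affine tuples. By compactness of the unit sphere of this complement, $P(|F_{\ba''}|\ge c\|\ba''\|_{(1)})\ge c$. For $c_0h<c$ it follows that $\|\ba''\|_{(1)}\le C\tau/h$. Thus $\bff-\ba'$ satisfies (\ref{reduced}).

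\emph{Step 4: approximation by $\cK$.} By (\ref{reduced}), $\|F_{\bff}\|_1\le\tau+c_0h\cdot C\tau/h\le C\tau$. Theorem~\ref{th1} gives $\bff=\bv+\be$ with $\bv\in\cK$ and $\|\be\|_1\le C\tau$. Since $F_{\be}=F_{\bff}$ almost surely, (\ref{good}) applies to $F_{\be}$. Fix $k$ and a point $t$ that is $\tau$-good for $F_{\be}$. We have
\[
|F_{\be}(t,\by)-\tbx_k^\top\be_k(t)|\le R\sum_{l\ne k}|\be_l(x_l)|_2,
\]
and the right-hand side has $Q_{-k}$-integral at most $C\tau$. By Markov's inequality, $|\tbx_k^\top\be_k(t)|\le C\tau$ outside a set of $\mu_t$-measure at most $2\eta$. Integrating the square gives $(\lambda-2\eta R^2)|\be_k(t)|_2^2\le C\tau^2$. Hence
\begin{equation}\label{esmall}
|\be_k(t)|_2\le C\tau\qquad\text{outside a set of measure at most }h/2 .
\end{equation}

\emph{Step 5: the discontinuous part is small.} Fix a complement $\cK_d$ of $\cK_c$ in $\cK$, and write $\bv=\bv^c+\bv^d$ accordingly. Put $\kappa=\|\bv^d\|_\infty$. Since $\|\bv\|_1\le C\tau/h$ and $\cK$ has finite dimension, both $\|\bv^c\|_\infty$ and $\kappa$ are at most $C\tau/h$. By Step~2 and (\ref{reduced}), the continuous tuple $\bu=\bff-\bv^c=\bv^d+\be$ varies by at most $C\tau$ on intervals of length $h$.

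Combine this with (\ref{esmall}), with Step~2 for $\bv^d$, and with $\kappa h\le C\tau$. We find that, for every $t$, the value $u_{jk}(t)$ is within $C\tau$ of the value at $t$ of one of at most $C$ affine functions with coefficients bounded by $C\kappa$. The image of an interval under $u_{jk}$ is an interval. Therefore
\begin{equation}\label{almostlip}
\|\bu\|_\infty\le C(\tau+\kappa),\qquad|u_{jk}(t)-u_{jk}(t')|\le C(\tau+\kappa|t-t'|)\quad\text{for all }t,t',j,k.
\end{equation}
It remains to show that $\kappa\le C\tau$. If not, there is a sequence of pairs $(\bff,h)$ along which $\tau/\kappa\to0$. Along a subsequence, $\bv^d/\kappa$ converges to some $\bar\bv\in\cK_d$ of norm one. Since $\|\be\|_1/\kappa\to0$, we have $\bu/\kappa\to\bar\bv$ in $\LL_1$, and almost everywhere along a further subsequence. By (\ref{almostlip}), each entry of $\bar\bv$ is Lipschitz on a set of full measure. Thus $\bar\bv\in\cK_c\cap\cK_d=\{0\}$, a contradiction. This proves (\ref{nearKc}).
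\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Choose $h$ such that $c_0^{1/q}h^{s+1/q}=\|F_{\bff}\|_q$. If $h>1$, then (\ref{transfer}) is trivial. If $0<h\le1$, then $P(|F_{\bff}|>h^s)\le c_0h$ by Markov's inequality, and Lemma~\ref{sublevel} gives the inequalities in (a) and (b). If $\|F_{\bff}\|_q=0$, let $h\to0$ in that lemma. The elements of $\cK_c$ are Lipschitz, so (a) with $s=1$ gives $\sigma_{jk}(P)\le\sigma_{jk}$.

We turn to the optimality claims, where constants depend on $P$. Suppose that $\bv\in\cK$ has $v_{jk}^\circ\ne0$, and that its entries are piecewise linear with finitely many knots. Take $\sigma=1$ if they are continuous, and $\sigma=0$ if jumps are allowed. Extend each entry beyond $[0,1]$ by its first and last affine piece, and convolve it with $h^{-1}K(\cdot/h)$, where $K$ is a smooth symmetric density supported on $[-1,1]$. Call the result $\bv^h$. Its entries differ from those of $\bv$ only within distance $h$ of a knot, and there by at most $Ch^\sigma$. Their derivatives of order $i\ge1$ are $O(h^{\sigma-i})$. For $s>\sigma$ and small $h$, the tuple $\bff^h=h^{s-\sigma}\bv^h$ therefore satisfies
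\begin{equation}\label{extremal}
\|\bff^h\|_{(s)}\le C,\qquad\|F_{\bff^h}\|_q\le Ch^{s+1/q},\qquad\|(f_{jk}^h)^\circ\|_1\ge ch^{(s-\sigma)_+}.
\end{equation}
Here we used that $F_{\bv^h}=F_{\bv^h-\bv}$ almost surely. For $s\le\sigma=1$, (\ref{extremal}) holds with $\bff^h=\bv$. So the exponent in (\ref{transfer}) cannot be increased. By the last claim of Lemma~\ref{sublevel}, this completes (b).

For (c) it remains to construct $P$ and $\bv$ as above, with $\bv$ continuous if $\sigma_{jk}=1$. Choose $l\in\cC\setminus\{k\}$, with $l=j$ if $j\in\cC$, and with $\{k,l\}$ reciprocal if $\sigma_{jk}=1$. Write $t=x_k$, $z=x_l$ and $\chi(t)=\operatorname{sign}(t-\frac12)$. Start from independent covariates, uniform on $[0,1]$ for indices in $\cC$ and uniform on $\{0,1\}$ for the others. Let $P$ be their distribution conditioned on a set $S$ given below.

In every case $S$ is a finite union of boxes. For each $i\in\cC$, almost every slice of $S$ with $x_i$ fixed contains a box. If $x_j$ is a binary entry of $\tbx_i$, the slice contains a box for each value of $x_j$. So the entries of $\tbx_i$ are linearly independent on each of the finitely many different slices, and $P\in\cD_M$ for large $M$.

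\emph{Case 1: $j\in\{0,l\}$.} Take $S=\{\chi(t)=\chi(z)\}$. If $\sigma_{jk}=0$, take $F_{\bv}=x_j\{\chi(t)-\chi(z)\}$, whose second term is a main effect of $z$. If $\sigma_{jk}=1$, take the function (\ref{kink}) in the variables $(t,z)$.

In the other cases $x_j$ is binary.

\emph{Case 2: $\sigma_{jk}=0$.} Take $F_{\bv}=(2x_j-1)\chi(t)-\chi(z)$, and let $S$ be its zero set.

For the last two cases, let $J_1,J_2,J_3$ be the closed thirds of $[0,1]$, and put $\omega(z)=\min\{(z-\frac13)_+,\frac13\}$.

\emph{Case 3: $\sigma_{jk}=1$ and $l\notin I_j$.} Take
\[
F_{\bv}=(t-\tfrac12)\omega(z)-(z-\tfrac13)(t-\tfrac12)_++\tfrac13x_j(\tfrac12-t)_+ .
\]
This vanishes on
\[
S=\{t<\tfrac12,\,z\in J_1,\,x_j=0\}\cup\{t<\tfrac12,\,z\in J_3,\,x_j=1\}\cup\{t>\tfrac12,\,z\in J_2\}.
\]

\emph{Case 4: $\sigma_{jk}=1$ and $l\in I_j$.} Put $S_0=\bigcup_iJ_i\times J_i$ and $S_1=\bigcup_iJ_i\times J_{4-i}$, and let $S=\{(t,z)\in S_{x_j}\}$. The function $U(t,z)=t\omega(z)-z\omega(t)$ is affine on each of these squares. For $u\in\{0,1\}$, choose continuous piecewise linear functions $\alpha_u(t)$ and $\beta_u(z)$ whose slopes cancel those of $U$ on the three squares of $S_u$. Then $U+\alpha_u+\beta_u$ is constant on each square. The squares touch at their corners, so the constants agree, and we may make them zero. Take
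\[
F_{\bv}=U+(1-x_j)(\alpha_0+\beta_0)+x_j(\alpha_1+\beta_1).
\]
This vanishes on $S$, and $v_{jk}=\alpha_1-\alpha_0$ has slope $-1/3$ on $J_1$.

In all four cases $v_{jk}\notin\cP_{jk}$, as required. \qed

\subsection{Proof of Theorem \ref{th3}}

Here $h=n^{-1/(2s+1)}$, so that $1/(nh)=h^{2s}$. Let $P_n$ be the empirical distribution of $\bX^1,\ldots,\bX^n$. Define
\begin{align*}
\cF(\tau,\delta)&=\{\bu:\|\bu\|_{(s)}\le1,\ P(|F_{\bu}|>\tau)\le\delta\},\\
\cF_n&=\{\bu:\|\bu\|_{(s)}\le1,\ P_n(|F_{\bu}|>h^s)\le6h\}.
\end{align*}

\begin{lemma}\label{empirical}
For every $s>0$, we have $\cF_n\subset\cF(Ch^s,Ch)$ with probability tending to one, uniformly over $P\in\cD_M$.
\end{lemma}

\begin{proof}
Let $\tau\ge h^s$ and $\Lambda\ge\log n$. Suppose that a nonrandom class $\cF$ has a $\tau$-net for the supremum norm with at most $e^\Lambda$ elements. We first show that, with probability at least $1-1/n$,
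\begin{equation}\label{netstep}
\cF\cap\cF_n\subset\cF(C\tau,\,12h+16\Lambda/n).
\end{equation}
Choose $C_1$ such that $|F_{\bu}|\le C_1\|\bu\|_\infty$ for all continuous $\bu$. For $\bu'$ in the net, put $S=\{|F_{\bu'}|>(1+C_1)\tau\}$. Chernoff's inequality gives $\Pr\{P_n(S)<P(S)/2\}\le\exp\{-nP(S)/8\}$. So, with probability at least $1-e^{-\Lambda}$, all these sets satisfy $P(S)\le2P_n(S)+16\Lambda/n$. If $\|\bu-\bu'\|_\infty\le\tau$, then
\[
\{|F_{\bu}|>(1+2C_1)\tau\}\subset S\subset\{|F_{\bu}|>h^s\}.
\]
This proves (\ref{netstep}). For $s\ge1/2$, the lemma follows by taking for $\cF$ the whole unit ball, with $\tau=h^s$ and $\Lambda=C/h$.

Let $s<1/2$. We claim that, for $\tau\ge h^s$, the class $\cF(\tau,\delta)$ has a $C\tau$-net with
\begin{equation}\label{entropy}
\Lambda\le C(\log n+\delta/h)\log n .
\end{equation}
Given this, start from $(\tau_0,\delta_0)=(h^s,1)$ and apply (\ref{netstep}) repeatedly to the nonrandom classes $\cF(\tau_i,\delta_i)$. For large $n$ we may take $\tau_{i+1}=C\tau_i$ and $\delta_{i+1}=13h+h^s\delta_i$. After $\lceil1/s\rceil$ steps we get the lemma.

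To prove (\ref{entropy}), divide $[0,1]$ into $\lceil1/h\rceil$ equal intervals $J$ with midpoints $t_J$. For each $k$, let $\rho_J(\by)$ be the Lebesgue average of $\rho(t,\by)$ over $t\in J$. Then $\int\tbx_k\tbx_k^\top\rho_J\,dQ_{-k}\succeq\lambda\bI$. For $\bu\in\cF(\tau,\delta)$ and $t\in J$ we have $|F_{\bu}(t,\by)-F_{\bu}(t_J,\by)|\le C_2h^s$. Put $\tau'=(1+C_2)\tau$, and call $(k,J)$ \emph{bad} for $\bu$ if
\[
\int1\{|F_{\bu}(t_J,\by)|>\tau'\}\rho_J(\by)\,Q_{-k}(d\by)>\eta .
\]
For a bad pair, $P(|F_{\bu}|>\tau,\,X_k\in J)\ge ch$. So there are at most $C\delta/h$ bad pairs.

For each $k$, draw $N=\lceil C\log n\rceil$ independent points $\by^i$ from $Q_{-k}$, with corresponding vectors $\tbx_k^i$. Say that the draw \emph{suits} $\bu$ if, for all $(k,J)$ that are not bad,
\[
\frac1N\sum_{i}\rho_J(\by^i)\tbx_k^i\tbx_k^{i\top}\succeq\frac\lambda2\bI,\qquad
\frac1N\sum_{i}\rho_J(\by^i)1\{|F_{\bu}(t_J,\by^i)|>\tau'\}\le2\eta .
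\]
By Hoeffding's inequality, this has probability at least $1/2$ for each $\bu$ if the constant in $N$ is large. Hence, for any finite subset of $\cF(\tau,\delta)$, there is a draw that suits at least half of its members. Fix such a draw.

Assign a code to each of these members. It lists the bad pairs, the values $\bu_k(t_J)$ at the bad pairs and, for each $k$, the values $A(\by^i)$ and $B(\by^i)$ in the decomposition (\ref{slice}) of $F_{\bu}$. All values are rounded down to multiples of $h^s$. The logarithm of the number of codes is bounded as in (\ref{entropy}).

Suppose that $\bu$ and $\bu'$ have the same code. At a bad pair, $|\bu_k(t_J)-\bu_k'(t_J)|_2\le Ch^s$. At any other pair, keep the indices $i$ for which $|F_{\bu}(t_J,\by^i)|$ and $|F_{\bu'}(t_J,\by^i)|$ are both at most $\tau'$. For these indices, (\ref{slice}) gives
\[
|\tbx_k^{i\top}\{\bu_k(t_J)-\bu_k'(t_J)\}|\le2\tau'+2h^s .
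\]
Their contribution to the matrix above is at least $(\lambda/2-4\eta R^2)\bI=(\lambda/4)\bI$. So $|\bu_k(t_J)-\bu_k'(t_J)|_2\le C\tau$. By H\"older continuity, $\|\bu-\bu'\|_\infty\le C_3\tau$. Thus a subset of $\cF(\tau,\delta)$ with mutual distances above $C_3\tau$ has at most twice as many elements as there are codes. A maximal such subset is the required net.
\end{proof}

\emph{The weights.} Let $r=r_n(\sigma_{jk})$ for the proof of (c). For (a), let $r=r_n(\sigma_{jk}(P))$ and allow the constants to depend on $P$. Define a norm on $\R^n$ by
\[
|\bz|_*=\min\{|\bz'|_2+h^s|\bz''|_1:\bz=\bz'+\bz''\}.
\]
If $|\bz|_*\le1$, then at most $4h^{-2s}+2h^{-2s}=6nh$ entries of $\bz$ exceed $h^s$ in absolute value. Put $\bz_{\bu}=(F_{\bu}(\bX^i))_{i\le n}$. Then $\|\bu\|_{(s)}+|\bz_{\bu}|_*\le1$ implies $\bu\in\cF_n$. On the event of Lemma~\ref{empirical}, and for large $n$, we may thus apply Lemma~\ref{sublevel} with a large constant multiple of $h$ in place of $h$. By homogeneity,
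\[
|u_{jk}^\circ(t)|\le Cr(\|\bu\|_{(s)}+|\bz_{\bu}|_*)\qquad\text{for all $\bu$ and $t$.}
\]
By the Hahn--Banach theorem, the functional $(\bu,\bz_{\bu})\mapsto u^\circ_{jk}(t)$ extends to all pairs $(\bu,\bz)$ with the same bound. The extension has the form $\Phi(\bu)+\ba^\top\bz$, where
\[
|\Phi(\bu)|\le Cr\|\bu\|_{(s)},\qquad|\ba^\top\bz|\le Cr\min\{|\bz|_2,h^s|\bz|_1\}.
\]
So $|\ba|_2\le Cr$, $|\ba|_\infty\le Crh^s$ and $u_{jk}^\circ(t)-\ba^\top\bz_{\bu}=\Phi(\bu)$. With probability tending to one, the minimizers of (\ref{weights}) therefore satisfy
\begin{equation}\label{Delta}
\sup_t\Delta_t(\ba(t))\le Cr^2 .
\end{equation}

\emph{The initial estimator.} For $\bu$ in the net, put $m_{\bu}=\psi(F_{\bu})$, $d_{\bu}=\|m_{\bu}-m\|_2$ and $Z_{\bu}=\{Y-m_{\bu}(\bX)\}^2-\varepsilon^2$. Then $EZ_{\bu}=d_{\bu}^2$, and $E|Z_{\bu}|^i\le i!\,C^id_{\bu}^2$ for $i\ge2$ by (C). By Bernstein's inequality and a union bound over the net, with probability tending to one every sample mean of $Z_{\bu}$ is within $d_{\bu}^2/2+Ch^{2s}$ of $d_{\bu}^2$. Since $\min d_{\bu}\le Ch^s$, we get $d_{\tilde\bff}\le Ch^s$. As $\psi'$ is bounded away from zero on compact sets, $\|\tilde F-F_{\bff}\|_2\le Ch^s$ on the same event.

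\emph{The upper bounds.} Taylor's formula gives
\[
\tilde Y^i=F_{\bff}(\bX^i)+\xi_i+\varepsilon_i/\psi'(\tilde F(\bX^i)),\qquad|\xi_i|\le C(\tilde F-F_{\bff})^2(\bX^i),
\]
with $\xi_i=0$ for the identity link. We treat the three terms on the event (\ref{Delta}). First,
\[
\Bigl|\sum_ia_i(t)F_{\bff}(\bX^i)-f_{jk}^\circ(t)\Bigr|\le CLr .
\]
Second, $\tilde F$ is independent of $\bX^1,\ldots,\bX^n$, so $\sum_i|\xi_i|=O_p(nh^{2s})$. Hence
\[
\sup_t\Bigl|\sum_ia_i(t)\xi_i\Bigr|\le Crh^s\,O_p(nh^{2s})=O_p(rh^{s-1}),
\]
which is $O_p(r)$ for $s\ge1$. Third, given $\tilde F$ and the covariates, the weighted sum of the error terms has mean zero and variance at most $C|\ba(t)|_2^2\le Cr^2$. Integrating over $t$ gives (a) and the upper bound in (c), with the stated uniformity.

\emph{The lower bounds.} The Kullback--Leibler divergence between the distributions of the data under two tuples $\bff,\bff'$ in the ball is at most $Cn\|F_{\bff}-F_{\bff'}\|_2^2$.

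If $\sigma_{jk}(P)=1$, compare $0$ with $a\bff^h$, where $\bff^h$ satisfies (\ref{extremal}) with $q=2$ and $\sigma=1$, and $a>0$ is a small constant. The divergence is at most $Ca^2nh^{2s+1}=Ca^2$, and the two targets are at distance at least $ca\,r_n(1)$. Le Cam's two-point bound gives (b).

If $\sigma_{jk}(P)=0$, divide $[0,1]$ into $N=\lceil1/h\rceil$ equal intervals. Place a rescaled copy of a fixed smooth bump of height one in each third of the $i$th interval. Some combination $b_i$ of these three, with a coefficient vector of unit length, is orthogonal to the affine functions in $L_2(w_k)$. For $\theta\in\{0,1\}^N$, take $f_{jk}=ah^s\sum_i\theta_ib_i$ and set all other entries to zero. Then $f_{jk}^\circ=f_{jk}$ and $\|\bff\|_{(s)}\le Ca$. By the Varshamov--Gilbert bound, at least $2^{N/8}$ of these functions have mutual distances at least $cah^s$. All divergences are at most $Ca^2nh^{2s}\le Ca^2N$. For small $a$, Fano's inequality gives (b). These three standard bounds can be found in Chapter 2 of Tsybakov (2009).

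Finally, (b) and Theorem~\ref{th2}(c) give the last claim of (c). \qed

\subsection{Proof of the claim in Remark \ref{rem1}}

For $i\ge1$, let $J_i=(2^{-i},2^{1-i}]$. Choose a nonzero smooth function $\phi_i$ supported in $J_i$, with $\|\phi_i\|_{(s)}\le L$ and $\|\phi_i\|_{(1)}\le1$. Let $a_i>0$ be the Lebesgue $L_2$-norm of $\phi_i-\Pi_{01}\phi_i$. Choose increasing even integers $N_i$ with $\kappa_{N_i}\le a_i/i$, and divide $J_i$ into $N_i$ equal cells.

Under $P^*$, let $X_1$ be uniform on $[0,1]$, and let $X_2$ be uniform on the cell that contains $X_1$. Put $\zeta=1/N_i$ on $J_i$, and let $P$ be proportional to $P^*+\zeta(x_1)\zeta(x_2)\,d\bx$. This design has an almost everywhere positive density, so both components are identifiable. Its marginal densities lie in $[\frac12,2]$. The eigenvalue condition is trivial in the additive model.

The function $F=\phi_i(x_1)-\phi_i(x_2)$ satisfies $\|F\|_2^2\le N_i^{-2}+4/N_i$. With $N_i$ observations, the Kullback--Leibler divergence between $F$ and zero is thus at most $5/2$. By the two-point bound, under one of these two functions any estimator has error at least $ca_i\ge ci\kappa_{N_i}$ with probability bounded away from zero. Letting $i\to\infty$ proves the claim. \qed

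\end{document}
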